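# Limits on the influence of thermal history on density fluctuations in silicate glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** In silica and float glass that have been stabilized and quenched, density fluctuations grow almost in proportion to the fictive temperature. We determine how far other thermal histories can change this behavior. We use the Tool–Narayanaswamy model with thermal noise, shear rigidity, and a relaxation time set by the local fictive temperature. For every cooling history, relaxation spectrum and degree of nonlinearity, the forward scattering follows a fictive temperature law up to an explicit error controlled by $\nu^2=T_g\Delta\alpha^2/\Delta c_p$. Cooling can lower the effective compressibility by $\nu^2$. This limit is exact for exponential relaxation and sharp to leading order otherwise. We estimate that the correction stays below 1% in silica, whereas it can approach 14% in float glass. The results are theoretical, and no new measurement is reported.

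## 1. Introduction

A glass scatters X-rays and light because it retains density fluctuations of its melt. Levelut, Le Parc, Faivre and Champagnon [1] measured how the forward intensity $I=I(q=0)$ depends on the fictive temperature $T_f$ [2]. They found increases of 12% in float glass and 20% in silica when $T_f$ rose by 13% and 25%. Their samples were stabilized at $T_f$ and then quenched. For this history the accepted description is that of Laberge et al. [3,4]:

$$I=B\,[\,T/M+\Delta J\,T_f\,],\qquad \Delta J=\kappa_T-1/M. \tag{1}$$

Here $\kappa_T$ is the compressibility of the liquid and $M$ is the high-frequency longitudinal modulus. The constant is $B=n_0Z_e^2k_B$, for $n_0$ molecules per unit volume with $Z_e$ electrons each.

For other histories, Brüning et al. [5] fitted silica data by combining a linear law of this kind with Narayanaswamy's material time [6]. Peredo-Ortiz et al. [7] recently derived a material-time convolution for the structure factor under continuous cooling. Both treatments use one clock for the whole sample.

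However, a region of high fictive temperature relaxes faster than its neighbors, so relaxation acts back on the fluctuations. Moynihan and Schroeder [8] used this idea to explain light scattering peaks on heating. Mauro et al. [9] connected heterogeneous relaxation with a nonmonotonic evolution of density fluctuations. Stochastic models with a local mobility have also been solved numerically [10,11]. To our knowledge, none of these works bounds the effect over all histories or identifies the lowest scattering that can be reached.

In this paper we obtain such bounds. They depend on

$$\nu^2=T_g\,\Delta\alpha^2/\Delta c_p=\Delta\kappa/\Pi, \tag{2}$$

where $\Delta\alpha$, $\Delta c_p$ and $\Delta\kappa=\kappa_T-\kappa_\infty$ are the liquid–glass differences in volume expansivity, heat capacity per unit volume and compressibility. The number $\Pi\ge1$ is the Prigogine–Defay ratio. Its role as an equilibrium measure of the coupling between volume and enthalpy is well known [12,13]. We show that it also limits what heat treatment can do to the scattering.

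## 2. Theoretical Procedure

### Model

The material is isotropic, has fixed composition and uniform temperature, and is initially in equilibrium at $T_0$. We make four assumptions.

1. The structure is described by finitely many internal variables, with a quadratic free energy whose coefficients are constant. They obey Onsager kinetics in the material time $\xi$, with thermal noise at the current temperature $T$. Fluctuations are linearized about the homogeneous aging state.

2. The fictive temperature is $T_f=\sum_iw_i\theta_i$, with $w_i>0$ and $\sum_iw_i=1$. The variable $\theta_i$ relaxes at rate $\lambda_i$ and contributes $w_i[\Delta c_p(\theta_i-T)^2/2T_g+p\,\Delta\alpha\,\theta_i]$ to the Gibbs energy density. The remaining variables carry only volume or only shear strain.

3. The clock is local: $d\xi=dt/\tau(T,T_f)$, where $b=-\partial\ln\tau/\partial T_f\ge0$ is bounded along the history.

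4. The compressibility relaxes with the same function as $T_f$, and the shear modulus with the same function as the bulk modulus.

The structural relaxation function is $\phi(\xi)=\sum_iw_ie^{-\lambda_i\xi}$, normalized by $\int_0^\infty\phi=1$. Such sums approximate any stretched exponential, and our bounds do not depend on the number of terms. We write $m=-\phi'$, and $\psi(s)$ for the Laplace transform of $m$. A transform placed before a function of $\xi$ denotes causal convolution. A final quench takes no material time.

We call a positive combination of decaying exponentials with unit integral a *relaxation kernel*. If $\chi$ is one and $r>0$, then so is

$$\chi^{[r]}=\frac{r\chi}{1-(1-r)\chi},$$

and its mean delay is that of $\chi$ divided by $r$. Indeed, $\chi(s)$ decreases between its poles. For $r\neq1$ the roots of $\chi=1/(1-r)$ are therefore real and negative, and they give positive residues.

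With $\psi_V=\psi^{[\kappa_T/\kappa_\infty]}$, assumption 4 reads

$$\kappa=\kappa_\infty+\Delta\kappa\,\psi,\qquad G=G_\infty(1-\psi_V),\qquad \psi_V=\kappa_T\psi/\kappa .$$

At fixed $\theta_i$ the compressibility is $\kappa_a=\kappa-\nu^2\psi$.

### Equations for one scattering mode

A density wave is a uniaxial strain, so the shear rigidity matters even as $q\to0$ (compare [14]). Let $V$ and $S$ be the structural volume and shear strains of the wave. At dilation $e$ its elastic energy is

$$(e-V)^2/2\kappa_\infty+\tfrac23G_\infty(e-S)^2 .$$

The minimum lies at $e=\gamma V+(1-\gamma)S$, with pressure $p=Z_\infty(V-S)$, where

$$\gamma=1/(\kappa_\infty M),\qquad Z_\infty=\gamma(1-\gamma)M\le M/4 .$$

Vibrations about this minimum have variance $k_BT/M$. From now on $e$ denotes the position of the minimum, and covariances are divided by $k_B$. Thus

$$I=B\,[\,T/M+F\,],\qquad F=\langle e^2\rangle. \tag{3}$$

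Put $z=(\Delta c_p/T_g)^{1/2}\delta T_f$, and give $\nu$ the sign of $\Delta\alpha$. In the stress-free homogeneous state only the $\theta_i$ evolve, so only their equations contain the fluctuation of the clock:

$$\delta\theta_i'=-\lambda_i\left(\delta\theta_i+T_g\Delta\alpha\,p/\Delta c_p\right)+b\,\theta_i'\,\delta T_f+\text{noise}.$$

Integrating and summing over $i$ gives the last of the three equations

$$e=-\kappa_ap+\nu z+n_V,\qquad p=\tfrac43Ge+n_G,\qquad z=-\nu\psi p-\mathcal Kz+n. \tag{4}$$

The three noises are independent. With $d\mu=-dT$, the clock term is

$$(\mathcal Kz)(\xi)=\int_0^\xi K(\xi,u)z(u)\,du,\qquad K(\xi,u)=b(u)k(\xi,u),\qquad k(\xi,u)=\int_{[0,u]}m(\xi-t)\,d\mu(t). \tag{5}$$

Define

$$E=(1+\tfrac43G\kappa)^{-1},\quad E_a=(1+\tfrac43G\kappa_a)^{-1},\quad Z=\tfrac43GE,\quad Z_a=\tfrac43GE_a,\quad Q=\nu^2\psi Z .$$

Since $1/Z=1/Z_a+\nu^2\psi$, we have $E/E_a=Z/Z_a=1-Q$. Assumption 4 gives

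$$\tfrac43G\kappa=(\gamma^{-1}-1)(1-\psi),\qquad \tfrac43G\kappa_a=(\gamma^{-1}-1)(1-\chi),$$

where $\chi=(1-1/\Pi)\psi+\psi_V/\Pi$. Hence

$$E=\gamma+(1-\gamma)\psi_L,\qquad E_a=\gamma+(1-\gamma)\psi_a, \tag{6}$$

with $\psi_L=\psi^{[\gamma]}=\psi E$ and $\psi_a=\chi^{[\gamma]}$. Both $E$ and $E_a$ are therefore nonnegative kernels of unit mass.

### Two reference media

The subscript $0$ denotes the solution of (4) with $\mathcal K=0$, which is the medium with a uniform clock. The subscript $a$ denotes the solution of the first two equations with $z=0$, which is the medium with a uniform fictive temperature.

In either medium, choose coordinates $\mathbf X$ in which the free energy is $|\mathbf X|^2/2$. Then $\mathbf X'=-A\mathbf X+\text{noise}$, where $A$ is symmetric and positive definite and the noise has intensity $2TA$. Two observables $\mathbf v\cdot\mathbf X$ and $\mathbf c\cdot\mathbf X$ have the mutual response kernel $\rho(t)=\mathbf v\cdot Ae^{-At}\mathbf c$. Solving for $\mathbf X$ gives, for $u\le\xi$,

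$$\langle \mathbf v\cdot\mathbf X(\xi)\;\mathbf c\cdot\mathbf X(u)\rangle=2\int_{-\infty}^uT(t)\,\rho(\xi+u-2t)\,dt. \tag{7}$$

The responses follow from (4) by applying a longitudinal stress, a field conjugate to $z$, or an imposed volume strain (conjugate to $-p$).

| Pair | Transform of $\rho$ |
|---|---|
| $e_0,\ e_0$ | $\kappa E-1/M=\Delta J\,\psi_L$ |
| $e_0,\ z_0$ | $\nu\psi_L$ |
| $z_0,\ z_0$ | $C=(1-Q)\psi$ |
| $p_0,\ p_0$ | $Z_\infty-Z$ |
| $e_a,\ e_a$ | $\kappa_aE_a-1/M$ |
| $e_a,\ -p_a$ | $(1-\gamma)\psi_a$ |
| $p_a,\ p_a$ | $Z_\infty-Z_a$ |

The response of an observable to its own field is a positive combination of exponentials. Since $G(0)=0$, it follows that $C$, $1-Z/Z_\infty$ and $\zeta=1-Z_a/Z_\infty$ are relaxation kernels. In particular, the $L^1$ norm of the kernel of $Q$ satisfies

$$\|Q\|_1\le2\nu^2Z_\infty\le\varepsilon,\qquad \varepsilon=\nu^2M/2. \tag{8}$$

Equation (7) also gives the two reference intensities

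$$F_0=\Delta J\,T_L,\qquad F_a=(\Delta J-\nu^2)\,T_a. \tag{9}$$

Like $T_f$, the temperatures $T_L$ and $T_a$ are averages of the past temperature. Their weight at delay $t$ is the corresponding $2\rho(2t)$, normalized to one. The mean delay is $1/(2\gamma)$ for $T_L$ and $1$ for $T_f$.

For a stabilized and quenched sample, $F=F_0$ and $T_L=T_f$, which recovers (1). If $\phi$ is exponential and $\gamma=1/2$, then $T_L=T_f$ for every history.

## 3. Results

### Solution for an arbitrary history

The first two equations of (4) give $e=e_a+\nu E_az$ and $p=p_a+\nu Z_az$. Substituting in the third and multiplying by $1-Q$ gives

$$z+(1-Q)\mathcal Kz=z_0,\qquad z_0=(1-Q)n-\nu Cp_a. \tag{10}$$

Introduce the Volterra resolvent $\mathcal R=\mathcal K(1+\mathcal K)^{-1}$ and put $y=z+\mathcal Kz$. Then

$$y=z_0+Q\mathcal Ry,\qquad z=(1-\mathcal R)y, \tag{11}$$

$$e=e_0-\nu E\mathcal Ry=e_a+\nu E_az. \tag{12}$$

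Together with (7), these equations determine $I$ for any history.

The operator $\mathcal K$ is not small, since it grows with both the nonlinearity and the depth of the quench. The following lemma controls it. Positivity of resolvents for log-convex kernels is a classical idea [15,16]. We give a direct proof for the kernel (5).

**Lemma.** *If $T$ is nonincreasing, the kernel $R(\xi,u)$ of $\mathcal R$ is nonnegative and $\int_0^\xi R(\xi,u)\,du\le1$. If also $T(u)<T_0$ for $u>0$ and $b$ is constant, then for $0<\delta<\xi$,*

$$\lim_{b\to\infty}\int_{\xi-\delta}^\xi R(\xi,u)\,du=1 .$$

*Proof.* We derive the estimates for smooth, strictly decreasing $T$. They pass to the general case because the resolvent is continuous under bounded, almost everywhere convergence of the kernel.

Fix $\xi$ and write $R(\xi,u)=K(\xi,u)\varrho(u)$. The equation $\mathcal R+\mathcal R\mathcal K=\mathcal K$ becomes

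$$\varrho(u)+\int_u^\xi K(\xi,w)H(w,u)\varrho(w)\,dw=1,\qquad H(w,u)=\frac{k(w,u)}{k(\xi,u)}. \tag{13}$$

The ratio $H(w,u)$ is the average of $m(w-t)/m(\xi-t)$ over $t\in[0,u]$, with weight $m(\xi-t)\,d\mu(t)$. A positive sum of exponentials is log-convex, so the averaged quantity is nondecreasing in $t$. It also lies between $1$ and $e^{\lambda_{\max}(\xi-w)}$. Hence

$$\partial_uH\ge0,\qquad 1\le H\le e^{\lambda_{\max}(\xi-w)} .$$

Differentiating (13) gives $\varrho'(u)\le K(u,u)\varrho(u)$ as long as $\varrho>0$ on $[u,\xi]$. Integrating backward from $\varrho(\xi)=1$ gives $\varrho(u)\ge\exp[-\int_u^\xi K(w,w)\,dw]$, so $\varrho$ never vanishes. Thus $R\ge0$. The bound on its mass follows from (13) and $H\ge1$.

For constant $b$, that bound implies that some $u\in[\xi-\delta,\xi]$ has $\varrho(u)\le[b\,\delta\,k(\xi,\xi-\delta)]^{-1}$. Equation (13) at this point gives

$$\int_{\xi-\delta}^\xi R(\xi,w)\,dw\ge e^{-\lambda_{\max}\delta}\left(1-\frac1{b\,\delta\,k(\xi,\xi-\delta)}\right).$$

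Let $b\to\infty$. The claim follows because the same estimate holds for every smaller $\delta$. ∎

### Cooling with any relaxation function

**Theorem 1.** *Let $\varepsilon<1$. For every nonincreasing temperature history, every $\phi$ and every $b\ge0$,*

$$|F-F_0|\le\frac{2\nu^2T_0}{(1-\varepsilon)^2}. \tag{14}$$

*If $T\ge T_0/2$ until the final quench, then also*

$$F\ge(\Delta J-\nu^2)\,T_a-\frac{2(1-\gamma)M\nu^4T_0}{1-\varepsilon}. \tag{15}$$

*Proof.* For $\nu=0$ both statements follow from (12), so let $\nu\neq0$. By (12),

$$F-F_0=-2\nu\langle e_0\,E\mathcal Ry\rangle+\nu^2\langle(E\mathcal Ry)^2\rangle. \tag{16}$$

By (6) and the Lemma, $E\mathcal R$ is nonnegative and has mass at most one. Equation (7) gives $\langle z_0^2\rangle\le T_0$. Equations (8) and (11) then give $\sup_u\langle y(u)^2\rangle^{1/2}\le T_0^{1/2}/(1-\varepsilon)$. The last term of (16) therefore lies between $0$ and $\nu^2T_0/(1-\varepsilon)^2$.

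For $u\le\xi$, the function $Y(u)=\langle e_0(\xi)y(u)\rangle/\nu$ solves $Y=h_0+Q\mathcal RY$. Here $h_0(u)=\langle e_0(\xi)z_0(u)\rangle/\nu$ lies in $[0,T_0]$ by (7). It follows that $-\varepsilon T_0/(1-\varepsilon)\le Y\le T_0/(1-\varepsilon)$. Hence

$$-\frac2{1-\varepsilon}\le\frac{F-F_0}{\nu^2T_0}\le\frac{2\varepsilon}{1-\varepsilon}+\frac1{(1-\varepsilon)^2},$$

which implies (14).

For (15) we use the second form of (12):

$$F=F_a+2\nu\langle e_a\,E_az\rangle+\nu^2\langle(E_az)^2\rangle. \tag{17}$$

By (7), $f(u)=-\langle e_a(\xi)p_a(u)\rangle$ is $1-\gamma$ times a convex combination of functions $e^{-\lambda(\xi-u)}T_\lambda(u)$, where

$$T_\lambda(u)=2\lambda\int_{-\infty}^uT(t)\,e^{-2\lambda(u-t)}dt\le T_0 .$$

Each of these functions has derivative $\lambda e^{-\lambda(\xi-u)}(2T-T_\lambda)\ge0$.

Since $n$ is independent of $e_a$, equation (10) gives $h(u):=\langle e_a(\xi)z_0(u)\rangle/\nu=(Cf)(u)$. Thus $h$ is nonnegative, nondecreasing and at most $(1-\gamma)T_0$. The Lemma then gives $(1-\mathcal R)h\ge0$.

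The function $Y_a(u)=\langle e_a(\xi)y(u)\rangle/\nu$ solves $Y_a=h+Q\mathcal RY_a$, so $|Y_a-h|\le\varepsilon(1-\gamma)T_0/(1-\varepsilon)$. Consequently

$$\langle e_a(\xi)z(u)\rangle/\nu=[(1-\mathcal R)Y_a](u)\ge-\frac{2\varepsilon(1-\gamma)T_0}{1-\varepsilon}.$$

Insert this in (17), drop the last term and use (8). This gives (15). ∎

The next result shows that the leading term of (15) is reached for every relaxation function. It also shows that the order $\nu^2$ in (14) cannot be lowered.

**Theorem 2.** *Let $\varepsilon<1$, and fix a nonincreasing $T(\xi)$ with $T<T_0$ for $\xi>0$. Then, for $\xi>0$,*

$$\limsup_{b\to\infty}\left|F^{1/2}-F_a^{1/2}\right|\le|\nu|\,T_0^{1/2}\phi_a(\xi),$$

*where $\phi_a(\xi)$, the mass of $\psi_a$ at delays beyond $\xi$, decays exponentially.*

*Proof.* The process $y$ is bounded in mean square uniformly in $b$. By (11) it is also mean-square continuous uniformly in $b$, because $z_0$ does not depend on $b$ and $Q$ has an integrable kernel. The Lemma therefore gives $z(u)=[(1-\mathcal R)y](u)\to0$ in mean square for each $u>0$.

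By dominated convergence, only the times $u<0$ survive in $e-e_a=\nu E_az$. They have weight at most $\phi_a(\xi)$, and at those times $\langle z^2\rangle=T_0$. The triangle inequality completes the proof. ∎

### Histories that include reheating

**Theorem 3.** *For every $\phi$, $b$ and $\varepsilon$, and every history with $T\ge T_{\min}$ until the final quench,*

$$F\ge(\Delta J-\nu^2/\gamma)\,T_{\min}. \tag{18}$$

*Proof.* By (11) and (12), $e_0-e$ is a deterministic linear functional of the past of $z_0$. Let $\ell(\omega)$ be its Fourier transform, and hold this functional fixed. Then $F$ is an integral of $T(t)$ against a nonnegative weight. It is therefore at least $T_{\min}$ times its value in equilibrium at unit temperature.

Write $\chi''=-\mathrm{Im}\,\chi(i\omega)$ for any transform $\chi$. Using (7) and minimizing over $\ell$ at each frequency gives

$$\frac F{T_{\min}}\ge\frac2\pi\int_0^\infty\frac{d\omega}\omega\left[\Delta J\psi_L''-2\nu\psi_L''\,\mathrm{Re}\,\ell+C''|\ell|^2\right]\ge\Delta J-\frac{2\nu^2}\pi\int_0^\infty\frac{d\omega}\omega\frac{(\psi_L'')^2}{C''}.$$

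Since $(2/\pi)\int_0^\infty\psi_L''\,d\omega/\omega=1$, it remains to prove $C''\ge\gamma\psi_L''$.

From $Z=(1-E)/\kappa$ and $\kappa E=1/M+\Delta J\psi_L$ we obtain

$$C=\left(1-\frac{\nu^2}{\Delta\kappa}\right)\psi+\left(\frac{\nu^2}{\Delta\kappa}-\frac{\nu^2}{\Delta J}\right)\psi_V+\frac{\nu^2}{\Delta J}\,\psi_L .$$

All three coefficients are nonnegative. Because $|\psi(i\omega)|\le1$,

$$\psi''=\frac{|1-(1-\gamma)\psi|^2}{\gamma}\,\psi_L''\ge\gamma\psi_L'',\qquad \psi_V''=\frac{\kappa_T\kappa_\infty}{|\kappa|^2}\,\psi''\ge\frac{\kappa_\infty}{\kappa_T}\,\gamma\psi_L'' .$$

Adding the three terms gives $C''\ge\gamma\tau_C\psi_L''$, where $\tau_C=1+\nu^2(1-\gamma)/(\gamma\kappa_T)\ge1$ is the mean delay of $C$. ∎

### Exponential relaxation

For Tool's case $\phi=e^{-\xi}$, the sharp bounds hold with no error term and no condition on $\varepsilon$. Put $\beta(\xi)=b\,(T_f-T)$.

**Theorem 4.** *For exponential relaxation, $F\ge F_a$ for every history. At fixed $T(\xi)$, raising $\beta$ at any earlier time cannot raise $F$. In particular, if $T\le T_f$ throughout,*

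$$(\Delta J-\nu^2)\,T_a\le F\le\Delta J\,T_L, \tag{19}$$

*and if $T\ge T_f$ throughout, $F\ge\Delta J\,T_L$.*

*Proof.* Here $\mathcal Kz=\psi(\beta z)$. Multiplying the last equation of (4) by $1+s$ gives

$$z'=-(1+\beta+\nu^2Z_\infty)z+\nu^2Z_\infty\,\zeta z+\eta-\nu p_a,$$

where $\eta$ is white noise of intensity $2T$, independent of $e_a$ and $p_a$.

Expand the Green function of this equation in powers of $\nu^2Z_\infty\zeta$. Every term is nonnegative and nonincreasing in $\beta$. The last two terms of (17) are $\nu^2$ times integrals of one or two such Green functions against $E_a$, $T$, $\langle p_ap_a\rangle$ and $-\langle e_ap_a\rangle$. All these factors are nonnegative by (6) and (7). Both terms are therefore nonnegative and nonincreasing in $\beta$. Finally, $\beta=0$ gives $F=F_0$. ∎

Two histories can be solved in closed form. In the coordinates of (7), write $e=\mathbf v\cdot\mathbf X$ and $z=\mathbf c\cdot\mathbf X$. The masses and mean delays of the responses give

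$$|\mathbf v|^2=\Delta J,\qquad \mathbf v\cdot\mathbf c=\nu,\qquad|\mathbf c|^2=1,$$

$$\mathbf v\cdot A^{-1}\mathbf v=\Delta J/\gamma,\qquad\mathbf v\cdot A^{-1}\mathbf c=\nu/\gamma,\qquad\mathbf c\cdot A^{-1}\mathbf c=\tau_C .$$

The clock term acts as a field $-\beta z$ conjugate to $z$. The covariance matrix of $\mathbf X$ therefore obeys

$$\Sigma'=-A(1+\beta\mathbf{cc}^{\mathsf T})\Sigma-\Sigma(1+\beta\mathbf{cc}^{\mathsf T})A+2TA. \tag{20}$$

**Cooling with a constant lag.** Let $b$ and $D=T_f-T>0$ be constant, so that $T'=-D$. Put $g=\beta/(1+\beta)$ and $W=1-g\,\mathbf{cc}^{\mathsf T}=(1+\beta\mathbf{cc}^{\mathsf T})^{-1}$. Substitution shows that $\Sigma=TW+\frac D2WA^{-1}W$ solves (20). All other solutions approach it exponentially, because $AW^{-1}$ has positive eigenvalues. After this transient,

$$F=F_0-g\,\nu^2\left[T+D\left(\frac1\gamma-\frac{g\tau_C}2\right)\right]. \tag{21}$$

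Take the usual form $\tau\propto\exp[-\vartheta(xT+(1-x)T_f)]$, with nonlinearity parameter $x$. At given $T_f$, the rate $-dT_f/dt$ is proportional to $De^{-x\vartheta D}$, which is largest at $D=1/(x\vartheta)$. On the schedule that lowers $T_f$ fastest we therefore have $\beta=(1-x)/x$, and

$$g=1-x. \tag{22}$$

**A small step from $T+\delta T$ to $T$.** To first order, $\beta=b\,\delta T\,e^{-\xi}$. Integrating (20) shows that $P=\int_0^\infty(\Sigma-T)\,d\xi$ satisfies

$$AP+PA=\delta T\,[\,1-bT(A\mathbf{cc}^{\mathsf T}+\mathbf{cc}^{\mathsf T}A)\,].$$

The unique solution is $P=\delta T\,(A^{-1}/2-bT\,\mathbf{cc}^{\mathsf T})$. Hence

$$\int_0^\infty[F(\xi)-F(\infty)]\,d\xi=\delta T\left(\frac{\Delta J}{2\gamma}-bT\nu^2\right). \tag{23}$$

The integrand starts at $\Delta J\,\delta T$. If $2\gamma bT\nu^2>\Delta J$, the intensity must therefore cross its final value, although the mean density relaxes monotonically.

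## 4. Discussion

The table gives the sizes involved. The values of $T_g$ and $I$ are from [1], and $M$ and $\Delta J$ for silica are from [4]. For float glass, $\Delta J$ is obtained from (1) with $B\approx3.0\times10^8$ Pa/K, neglecting concentration fluctuations. The other inputs are round typical values, so the derived numbers are estimates.

| | Silica | Float glass |
|---|---|---|
| $T_g$ (K) | 1533 | 833 |
| $I$ (e.u./molecule) | 22 | 12 |
| $\Delta\alpha$ (K$^{-1}$) | $-5\times10^{-6}$ | $7\times10^{-5}$ |
| $\Delta c_p$ (J m$^{-3}$ K$^{-1}$) | $3\times10^5$ | $6\times10^5$ |
| $M$ (GPa) | 88 | 80 |
| $\Delta J$ (Pa$^{-1}$) | $4.8\times10^{-11}$ | $4.4\times10^{-11}$ |
| $\nu^2/\Delta J$ | 0.003 | 0.16 |
| $\varepsilon$ | 0.006 | 0.27 |

Both glasses satisfy $\varepsilon<1$. The results depend on $\Delta\alpha$ only through its square, so the density anomaly of silica reverses none of them.

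**Stabilized samples.** The vibrational term is about 1 e.u. at room temperature. Equation (1) then gives increases of 24% for silica and 12% for float glass, against the measured 20% and 12% (each intensity has a 2% error). This checks only the known limit of the model.

**Silica.** For $T_0\le1773$ K and $T_L\ge1373$ K, Theorem 1 limits the correction to about 0.7% for every cooling history and any nonlinearity. This is below the experimental error of [1].

The data of [4] give $1/M=1.13\times10^{-11}$ Pa$^{-1}$ and $\kappa_\infty=2.28\times10^{-11}$ Pa$^{-1}$, so $\gamma=0.50$. A variance relaxes twice as fast as an amplitude, but the shear constraint slows the amplitude by the factor $1/\gamma$. In silica the two factors cancel.

This agrees with the scattering relaxation time of about 40 min reported in [1], compared with 30 to 70 min from spectroscopy. Relaxation in dry silica is also nearly exponential [5], so $T_L\approx T_f$. This supports the single fictive temperature assumed in [5].

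**Float glass.** The limiting reduction $BT_g\nu^2$ of Theorem 2 is about 1.7 e.u., or 14% of the intensity. This is as large as the whole variation obtained in [1] by changing $T_f$.

With exponential relaxation and $x=\gamma=1/2$, equations (21) and (22) give a glass that scatters about 7% less than a stabilized glass of the same density, enthalpy and fictive temperature. Obtaining that reduction by stabilization would require lowering $T_f$ by about 65 K.

For $bT\approx40$, the ratio $2\gamma bT\nu^2/\Delta J$ is about 6 in float glass and 0.1 in silica. Equation (23) thus forces nonmonotonic relaxation, of the kind discussed in [9], in the first case only.

**Limitations.** The theorems are statements about the model of Section 2. That model omits concentration fluctuations, temperature-dependent coefficients and any direct effect of pressure on $\tau$. For nonexponential relaxation with reheating, a factor $1/\gamma\approx2$ remains between the reduction allowed by (18) and the reduction shown to be attainable.

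The predicted correction has not been tested. On heating its low-$T_f$ float samples, [1] reports a delay and does not report the excess scattering that Theorem 4 suggests. However, such X-ray intensities are typically extrapolated from wavelengths of 1 to 3 nm [5]. If the clock responds to $T_f$ averaged over a cooperative region of that size, $b$ is multiplied by a form factor that weakens the effect. The bounds remain valid for any nonnegative form factor. The direct test would be visible light scattering from two float samples of equal density, one stabilized and one cooled with a constant lag.

## 5. Conclusion

Within the fluctuating Tool–Narayanaswamy model, the fictive temperature law for density fluctuations extends from stabilized samples to all cooling histories, with $T_f$ replaced by the explicit average $T_L$. The error is at most $2\nu^2T_0/(1-\varepsilon)^2$, whatever the relaxation spectrum and the nonlinearity. Cooling can remove the part $\nu^2=\Delta\kappa/\Pi$ of the frozen compressibility and, to leading order, no more. This part is negligible in silica. In float glass it is large enough that samples of equal fictive temperature should scatter measurably differently.
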